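\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Interior estimates for fractional eigenfunctions]{A short proof of the interior estimates for eigenfunctions of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the interior $L^p$ bounds of Huang, Sire and Zhang for eigenfunctions of the restricted fractional Laplacian, using only elementary Fourier analysis and the Stein--Tomas inequality. A single argument covers every open set and the whole range of parameters that they conjectured.
\end{abstract}
\maketitle
\tableofcontents

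\section{Introduction}

Let $d\ge1$ and $0<\alpha<2$, and let $\Omega\subset\R^d$ be open. We consider the eigenvalue problem for the restricted fractional Laplacian,
\begin{equation}\label{eigen}
\begin{aligned}
(-\Delta)^{\alpha/2}e_\lambda&=\lambda e_\lambda &&\text{in }\Omega,\\
e_\lambda&=0 &&\text{in }\R^d\setminus\Omega.
\end{aligned}
\end{equation}
The operator $(-\Delta)^{\alpha/2}$ multiplies the Fourier transform by $|\xi|^\alpha$, and so maps $L^2(\R^d)$ into $H^{-\alpha}(\R^d)$. On test functions it is also given, with a constant $c_{d,\alpha}>0$, by
\begin{equation}\label{pv}
(-\Delta)^{\alpha/2}\varphi(x)=c_{d,\alpha}\ \mathrm{p.v.}\int_{\R^d}\frac{\varphi(x)-\varphi(y)}{|x-y|^{d+\alpha}}\,dy.
\end{equation}
The survey \cite{frank} describes the spectral theory of \eqref{eigen}. Our question is how fast the $L^p$ norm of $e_\lambda$ on a compact subset of $\Omega$ can grow with $\lambda$.

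The model result is Sogge's theorem \cite{sogge88} for the Laplacian on a closed manifold. Koch, Tataru and Zworski \cite{KTZ} extended it to quasimodes of semiclassical operators with smooth symbols. The symbol $|\xi|^\alpha$ is singular at the origin, which prevents a direct use of such semiclassical results; see the discussion in \cite{CHS}.

On an interval, the normalized eigenfunctions are uniformly bounded. This was shown in \cite{KKMS} for $\alpha=1$, by Kwa\'snicki \cite{kwasnicki} for $\alpha\ge\frac12$, and recently by Zhang \cite{zhang} for all $\alpha$, through an explicit representation of the eigenfunctions. In general dimension, interior bounds with Sogge's exponents are due to Huang, Sire and Zhang \cite{HSZ}. The purpose of this note is to give a short proof of their theorem.

We write $X\ls Y$, or $Y\gs X$, if $X\le CY$ with $C$ independent of $\lambda$ and of the solution under consideration. The constant is allowed to depend on $d$, $\alpha$, the exponents, and the sets and cut-off functions that have been fixed. We abbreviate $\|\cdot\|_{L^p(\R^d)}$ to $\|\cdot\|_p$, and put $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

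\subsection*{Main results}

The exterior condition in \eqref{eigen} will not be needed. We assume only that
\begin{equation}\label{local}
u\in L^2(\R^d),\qquad (-\Delta)^{\alpha/2}u=\lambda u\quad\text{in the sense of distributions in }\Omega.
\end{equation}
Every eigenfunction $u=e_\lambda$ has this property.

\begin{theorem}\label{main}
Let $d\ge1$, $0<\alpha<2$ and $2\le p\le\infty$. Let $K$ be a compact subset of an open set $\Omega\subset\R^d$. If $\lambda\ge1$ and $u$ satisfies \eqref{local}, then
\[
\|u\|_{L^p(K)}\ls\lambda^{\sigma(d,\alpha,p)}\|u\|_2,\qquad
\sigma(d,\alpha,p)=\max\Big\{\frac{d-1}{2\alpha}\Big(\frac12-\frac1p\Big),\ \frac{d-1}{2\alpha}-\frac d{\alpha p}\Big\}.
\]
\end{theorem}

Put $\mu=\lambda^{1/\alpha}$ and $p_c=\frac{2d+2}{d-1}$, with $p_c=\infty$ if $d=1$. In terms of the frequency $\mu$, the theorem reads
\begin{align}
\|u\|_{L^p(K)}&\ls\mu^{\frac{d-1}2(\frac12-\frac1p)}\|u\|_2, && 2\le p\le p_c,\label{small}\\
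\|u\|_{L^p(K)}&\ls\mu^{\frac{d-1}2-\frac dp}\|u\|_2, && p_c\le p\le\infty.\label{large}
\end{align}

Theorem 1 of \cite{HSZ} is this estimate for eigenfunctions on bounded $C^{1,1}$ domains, in the following cases:
\begin{itemize}
\item $d=1$ and $\alpha\ge\frac14$;
\item $d=1$, $\alpha<\frac14$ and $p\le\frac{2(1-2\alpha)}{1-4\alpha}$;
\item $d\ge2$ and $\alpha>\frac12$.
\end{itemize}
The unrestricted statement for such eigenfunctions is Conjecture 1 there, which Theorem \ref{main} therefore proves. On an interval the conjecture already follows from the stronger, global bound of \cite{zhang}. We know of no earlier proof for $d\ge2$ and $\alpha\le\frac12$.

We deduce Theorem \ref{main} from the fact that, after a cut-off, $u$ has its frequencies essentially within unit distance of the sphere $|\xi|=\mu$ or of the origin. To state this, define the radial weight
\[
w(\xi)=1+\min\big\{|\xi|,\ \big||\xi|-\mu\big|\big\}.
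\]

\begin{theorem}\label{freq}
Let $\beta\in C_0^\infty(\Omega)$ and let $N\ge0$ be an integer. If $\lambda\ge1$ and $u$ satisfies \eqref{local}, then
\[
\|w^N\widehat{\beta u}\|_2\ls\|u\|_2.
\]
\end{theorem}

The idea of cutting off $u$ and studying the resulting commutator is taken from \cite{HSZ}. There the problem is reduced, by resolvent and heat kernel estimates, to the bound
\[
\|[\beta,(-\Delta)^{\alpha/2}]e_\lambda\|_2\ls\mu^{\alpha-1}\|e_\lambda\|_2.
\]
This bound is proved for $\alpha\ge1$ and for $\frac12<\alpha<1$ by two different arguments, both of which follow the Dirichlet heat kernel up to the boundary. For $d=1$ and $\alpha\le\frac12$, a third argument uses the approximate eigenfunctions of \cite{kwasnicki}.

We neither prove nor use that bound. Instead we divide by the symbol $|\xi|^\alpha-\lambda$ \emph{before} taking any norm. At frequency $\xi$ the commutator has size $|\xi|^{\alpha-1}$, while the symbol has size at least $|\xi|^{\alpha-1}w(\xi)$ outside the set $\{w<2\}$. The powers of $|\xi|$ cancel, whatever the value of $\alpha$, and a factor $w$ is gained. The price is that the origin must be included in the definition of $w$. This is harmless, because low frequencies contribute little to $L^p$ norms.

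The other devices in the proof are standard. Induction over nested cut-offs is the usual route to interior regularity (see \cite{BWZ} for cut-off arguments with the fractional Laplacian). We handle $w$ as a temperate weight in the sense of \cite[\S10.1]{hormander}. The passage from restriction estimates to $L^p$ bounds by polar coordinates is classical; see \cite{soggebook}.

Section 2 derives Theorem \ref{main} from Theorem \ref{freq}, and Section 3 proves Theorem \ref{freq}.

\section{Reduction to a frequency localization estimate}

The only non-elementary result that we use is the Stein--Tomas inequality; see \cite{tomas} and, for the endpoint, \cite[Chapter IX]{stein}.

\begin{lemma}[Stein--Tomas]\label{ST}
If $p_c\le p\le\infty$ and $h\in L^2(S^{d-1})$, then
\[
\Big\|\int_{S^{d-1}}e^{ix\cdot\omega}h(\omega)\,d\omega\Big\|_{L^p(\R^d_x)}\le C_{d,p}\|h\|_{L^2(S^{d-1})}.
\]
\end{lemma}

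For $p=\infty$ this is just the Cauchy--Schwarz inequality. In particular it is trivial for $d=1$, where $S^0=\{\pm1\}$ carries counting measure.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{freq}]
Choose $\beta\in C_0^\infty(\Omega)$ equal to $1$ on $K$, and set $v=\beta u$. Theorem \ref{freq} gives $\|w^d\hat v\|_2\ls\|u\|_2$. Since $w^{-d}\in L^2(\R^d)$, we have $\hat v\in L^1$, and Fourier inversion in polar coordinates gives
\[
v(x)=(2\pi)^{-d}\int_0^\infty\Big(\int_{S^{d-1}}e^{irx\cdot\omega}\hat v(r\omega)\,d\omega\Big)r^{d-1}\,dr.
\]

Let $p_c\le p\le\infty$ and $s=\frac{d-1}2-\frac dp$, so that $0\le s\le d-1$. Write $w(r)$ for the value of $w$ on $|\xi|=r$. We apply Minkowski's inequality, Lemma \ref{ST} rescaled by $r$, and Cauchy--Schwarz in $r$:
\begin{equation}\label{polar}
\|v\|_p\ls\int_0^\infty r^{s}\,\|\hat v(r\,\cdot)\|_{L^2(S^{d-1})}\,r^{\frac{d-1}2}\,dr
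\le\Big(\int_0^\infty\frac{r^{2s}}{w(r)^{2d}}\,dr\Big)^{1/2}\|w^d\hat v\|_2.
\end{equation}
Because $\mu\ge1$, both $\mu(1+r)$ and $\mu(1+|r-\mu|)$ are at least $r$. Thus $r\le\mu w(r)$, and
\[
\int_0^\infty\frac{r^{2s}}{w(r)^{2d}}\,dr\le\mu^{2s}\int_0^\infty\frac{dr}{w(r)^2}
\le\mu^{2s}\int_0^\infty\Big(\frac1{(1+r)^2}+\frac1{(1+|r-\mu|)^2}\Big)dr\le3\mu^{2s}.
\]
Hence $\|v\|_p\ls\mu^s\|u\|_2$, which proves \eqref{large}.

At $p=p_c$ we have $s=\frac{d-1}{2(d+1)}$. For $2\le p\le p_c$, H\"older's inequality gives $\|v\|_p\le\|v\|_2^{1-\theta}\|v\|_{p_c}^{\theta}$ with $\theta=(d+1)(\frac12-\frac1p)$, and \eqref{small} follows.
\end{proof}

\section{Proof of the frequency localization estimate}

We first compare the symbol of the equation with that of the commutator.

\begin{lemma}\label{symbol}
If $w(\xi)\ge2$, then $|\xi|\ge1$, and for every $\eta\in\R^d$,
\[
\big||\xi|^\alpha-\lambda\big|\gs|\xi|^{\alpha-1}w(\xi),\qquad
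\big||\xi|^\alpha-|\eta|^\alpha\big|\le|\xi|^{\alpha-1}(1+|\xi-\eta|)^2.
\]
\end{lemma}

\begin{proof}
Clearly $|\xi|\ge w(\xi)-1\ge1$. For all $t\ge0$,
\[
\min\{1,|1-t|\}\ls|1-t^\alpha|\le|1-t^2|.
\]
The left inequality holds because $t^\alpha$ is increasing and its derivative is bounded below on $[\frac12,2]$. The right one holds because $t^\alpha$ lies between $1$ and $t^2$. Taking $t=\mu/|\xi|$ on the left, we get
\[
\big||\xi|^\alpha-\lambda\big|\gs|\xi|^{\alpha-1}\big(w(\xi)-1\big)\ge\tfrac12|\xi|^{\alpha-1}w(\xi).
\]
Taking $t=|\eta|/|\xi|$ on the right, and using $|\xi|\ge1$, we get
\[
\big||\xi|^\alpha-|\eta|^\alpha\big|\le|\xi|^{\alpha-2}\,|\xi-\eta|\,(2|\xi|+|\xi-\eta|)\le|\xi|^{\alpha-1}(1+|\xi-\eta|)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{freq}]
We use induction on $N$. The case $N=0$ is Plancherel's theorem. Assume the estimate for some $N$ and for every cut-off in $C_0^\infty(\Omega)$. Given $\beta$, choose $\beta_1\in C_0^\infty(\Omega)$ equal to $1$ in a neighbourhood of $\operatorname{supp}\beta$. Set $v=\beta u$ and $v_1=\beta_1u$, so that $v=\beta v_1$.

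Multiplying the equation \eqref{local} by $\beta$ gives
\begin{equation}\label{cut}
\beta(-\Delta)^{\alpha/2}v_1=\lambda v+g,\qquad g:=-\beta(-\Delta)^{\alpha/2}\big((1-\beta_1)u\big).
\end{equation}
The supports of $\beta$ and $1-\beta_1$ are a positive distance apart. By \eqref{pv} and duality, it follows that
\[
g(x)=c_{d,\alpha}\,\beta(x)\int_{\R^d}\frac{(1-\beta_1(y))u(y)}{|x-y|^{d+\alpha}}\,dy.
\]
Away from $z=0$, all derivatives of $|z|^{-d-\alpha}$ are square integrable. Differentiating under the integral and using Cauchy--Schwarz, we see that each derivative of $g$ is $O(\|u\|_2)$. As $g$ is supported in $\operatorname{supp}\beta$, this yields
\begin{equation}\label{tail}
\|(1+|\xi|)^{N+1}\hat g\|_2\ls\|u\|_2.
\end{equation}

Now take the Fourier transform of \eqref{cut}, and subtract it from the identity $|\xi|^\alpha\hat v=(2\pi)^{-d}|\xi|^\alpha(\hat\beta*\hat v_1)$. The result is
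\[
(|\xi|^\alpha-\lambda)\hat v(\xi)=(2\pi)^{-d}\int_{\R^d}\hat\beta(\xi-\eta)\big(|\xi|^\alpha-|\eta|^\alpha\big)\hat v_1(\eta)\,d\eta+\hat g(\xi).
\]
The integral converges absolutely, since $\hat\beta$ is a Schwartz function and $\hat v_1\in L^2$. Where $w(\xi)\ge2$, we apply Lemma \ref{symbol} to both sides and cancel $|\xi|^{\alpha-1}$:
\begin{equation}\label{gain}
w(\xi)|\hat v(\xi)|\ls\int_{\R^d}|\hat\beta(\xi-\eta)|(1+|\xi-\eta|)^2|\hat v_1(\eta)|\,d\eta+|\xi|^{1-\alpha}|\hat g(\xi)|.
\end{equation}

The weight $w$ is $1$-Lipschitz and at least $1$, so
\[
w(\xi)\le(1+|\xi-\eta|)\,w(\eta),\qquad w(\xi)\le1+|\xi|.
\]
Multiply \eqref{gain} by $w(\xi)^N$, and use these two bounds together with $|\xi|^{1-\alpha}\le|\xi|$. Where $w(\xi)<2$, use instead $w^{N+1}|\hat v|\le2^{N+1}|\hat v|$. We find that on all of $\R^d$,
\[
w^{N+1}|\hat v|\ls|\hat v|+\Phi*\big(w^N|\hat v_1|\big)+(1+|\xi|)^{N+1}|\hat g|,\qquad \Phi:=(1+|\xi|)^{N+2}|\hat\beta|.
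\]
The function $\Phi$ is integrable and does not depend on $\lambda$. By Young's inequality, \eqref{tail}, and the induction hypothesis for $\beta_1$,
\[
\|w^{N+1}\hat v\|_2\ls\|u\|_2+\|\Phi\|_1\|w^N\hat v_1\|_2\ls\|u\|_2.\qedhere
\]
\end{proof}

\begin{remark}{\rm
The induction is needed only for large $p$. At $p=p_c$ we have $s<\frac12$, so the argument of Section 2 works with $w$ in place of $w^d$ in \eqref{polar}. For $N=1$ one may take $\beta_1\equiv1$ in the proof above, and then $g=0$. Thus \eqref{small}, which for $d=1$ is the whole theorem, requires only one application of \eqref{gain}, with $v_1=u$ and no remainder term.
}\end{remark}

\end{document}
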